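\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{First order phase transitions in lattice\\ $\mathbb{RP}^{N-1}$ and $\mathbb{CP}^{N-1}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nearest neighbour $\mathbb{RP}^{N-1}$ and $\mathbb{CP}^{N-1}$ models on $\Z^d$, $d\ge2$, with their standard quadratic action. Saddle point computations predict a first order transition at $N=\infty$, and it has been disputed whether the transition exists for any finite $N$ on the square lattice. We prove that it exists for all sufficiently large $N$, in every dimension $d\ge2$, at an inverse temperature within $O(N^{-1}\log N)$ of the predicted one. It also survives the addition of a small isovector coupling. As $N\to\infty$, the two coexisting states are described, up to a gauge transformation, by independent spins and by a Gaussian field, which for $d\ge3$ is critical and carries a condensate of explicit density. The proof compares the constrained spins with a factorized measure, made of a normal fluid and a condensate, with errors which are uniform in the volume. The comparison is combined with a chessboard estimate on cells of half the lattice spacing.
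\end{abstract}

\section{Introduction}

Lebwohl and Lasher \cite{LL} introduced in 1972 a lattice model of a nematic liquid crystal in which each site carries a line through the origin of $\R^3$. If $\R^3$ is replaced by $\R^N$ or $\C^N$, one obtains the lattice $\mathbb{RP}^{N-1}$ and $\mathbb{CP}^{N-1}$ models. Representing each line by a unit vector $\sigma_x$, their energy is proportional to
\begin{equation}\label{eq:standard}
 -N\sum_{\{x,y\}}|\ip{\sigma_x}{\sigma_y}|^2\,,
\end{equation}
where the sum runs over the edges of $\Z^d$. The two-dimensional complex model is a much used testing ground for lattice gauge theory.

The limit $N\to\infty$ is a relative of the Berlin--Kac spherical model \cite{BK}, and it can be computed by steepest descent if one assumes that the dominant saddle point is translation invariant. For $d\ge 2$ the resulting free energy has a first order transition, from a phase in which neighbouring spins are orthogonal to one in which they are correlated \cite{DV,MR,KZ,SS}. It is not clear that this says anything about finite $N$. The limiting free energy is singular even for $d=1$, where no finite $N$ has a transition. Sokal and Starinets \cite{SS} analysed this pathology and conjectured that the two-dimensional transition is also an artefact of the limit. Tchernyshyov and Sondhi \cite{TS} argued for the opposite conclusion. In three dimensions, simulations support a first order transition for large $N$ \cite{PV}.

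The closest rigorous results concern other regimes. Van Enter and Shlosman \cite{vES} proved first order transitions in $d\ge2$ for $\mathbb{RP}^{N-1}$ and $O(N)$ spins when the quadratic interaction is replaced by a sufficiently nonlinear one, with a narrow and deep potential well. Biskup and Chayes \cite{BC} treated the standard real model for $N\ge3$ in sufficiently high dimension, depending on $N$. We are not aware of an earlier proof for the action \eqref{eq:standard} in two or three dimensions, for any $N$. For the ordinary $O(N)$ model, the limit $N\to\infty$ is understood much better; see \cite{KT,AK,JHL}.

Here we show that the transition is present for every $d\ge2$ and all large $N$, in both the real and the complex case. This decides the above dispute in favour of \cite{TS}. We also prove that the translation invariant saddle point gives the correct free energy and local correlations when the volume is sent to infinity before $N$. We do not compute how large $N$ needs to be, and we make no claim about long range order at finite $N$.

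Our lower bound on the partition function borrows from the method by which Lukkarinen \cite{Luk} studied condensation in the spherical model. There the spherical constraint is kept as a positive measure and moved by an explicit change of variables. This couples the model to a factorized measure, consisting of a Gaussian normal fluid and a condensate, and translation invariance turns the cost of the coupling into an error per site. We use a similar coupling to build a trial measure, with one constraint at every site, and with $1/N$ in place of the inverse volume as the small parameter. Since no oscillatory integrals appear, this bound and a matching upper bound for restricted partition functions hold uniformly in the volume. They can therefore be inserted into the chessboard estimates of \cite{FILS}.

From the chessboard estimate we reach a phase transition by the argument of Koteck\'y and Shlosman \cite{KS}. Its use with auxiliary couplings on the edges is in the spirit of \cite{BK07}. Two observations spare us a classification of periodic patterns of couplings. First, the moduli of the couplings are reflection positive in both the integer and the half-integer planes, so only translation invariant patterns need to be estimated. Secondly, among these the isotropic patterns are strictly the best. Hence two perpendicular edges which meet at a site are very unlikely to be in different phases, and this is the surface tension which is missing in one dimension.

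The models and the main results are given in Sec.~\ref{sec:results}. We identify the local correlations of the coexisting states in Sec.~\ref{sec:local}, and discuss particular cases in Sec.~\ref{sec:examples}. The main results are proved in Sec.~\ref{sec:proof}, apart from a Lemma about the limiting variational problem, which is left to Sec.~\ref{sec:variational}. The Appendix contains the chessboard estimate.

\section{Phase coexistence in the projective models}\label{sec:results}

\subsection{Notations and definition of the measures}

Throughout, $d\ge2$, $N\ge2$, and $\F$ is either $\R$ or $\C$. We set $\nu:=\dim_\R\F$ and $n:=\nu N$, and identify $\F^N$ with $\R^n$. The scalar product of $\F^N$ is linear in its first argument, and $\rmd\sigma_x$ denotes the uniform probability measure on the unit sphere. Let $\Lambda:=(\Z/L\Z)^d$ and $V:=L^d$, where $L\ge4$ is a power of two.

We fix a parameter $a\ge0$, write $z_{xy}:=\ip{\sigma_x}{\sigma_y}$, and define
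\begin{equation}\label{eq:mu}
 \mu_{L,\beta}[\rmd\sigma]:=\frac1Z\exp\Bigl(\frac{n\beta}{2}VY\Bigr)\prod_{x\in\Lambda}\rmd\sigma_x\,,\qquad
 Y:=\frac1V\sum_{\{x,y\}}|z_{xy}+a|^2\,.
\end{equation}
The choice $a=0$ gives the $\mathbb{RP}^{N-1}$ and $\mathbb{CP}^{N-1}$ models. For $a>0$ there is in addition the usual ferromagnetic, or isovector, coupling. The pressure
\[
 P_N(\beta):=\lim_{L\to\infty}\frac{2}{nV}\log Z
\]
exists and is convex. At each point where it is differentiable, the exponential Chebyshev inequality shows that $Y\to P_N'(\beta)$ in probability as $L\to\infty$. A \emph{first order transition} is a point where $P_N'(\beta-)<P_N'(\beta+)$. By a \emph{periodic state} at $\beta$ we mean a weak limit of measures $\mu_{L_k,\beta_k}$ with $L_k\to\infty$ and $\beta_k\to\beta$. Such a limit is a translation invariant Gibbs state on $\Z^d$.

We attach to every edge a coupling $J_{xy}=\overline{J_{yx}}\in\F$ by means of the identity
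\begin{equation}\label{eq:HS}
 \rme^{n\beta|w|^2/2}=\Bigl(\frac{n}{2\pi\beta}\Bigr)^{\nu/2}\int_\F\rmd J\,
 \rme^{n\,\re(\overline Jw)-n|J|^2/(2\beta)}\,,\qquad w=z_{xy}+a\,.
\end{equation}
The joint law of spins and couplings is still called $\mu_{L,\beta}$. Given the spins, the couplings are independent, and
\begin{equation}\label{eq:Jgiven}
 J_{xy}=\beta(z_{xy}+a)+\sqrt{\beta/n}\;\xi_{xy}\,,
\end{equation}
with $\xi_{xy}$ a standard normal vector in $\R^\nu$. Given the couplings, the spins have the partition function
\[
 Z(J):=\int\prod_x\rmd\sigma_x\,\exp\Bigl(n\sum_{\{x,y\}}\re(\overline{J_{xy}}z_{xy})\Bigr)\,.
\]

The coordinate hyperplanes at integer and half-integer positions cut the torus $(\R/L\Z)^d$ into $2^dV$ cubes of side $\frac12$, which we call \emph{cells}. The vertices of a cell $c$ include one lattice site and the midpoints of $d$ edges, one edge in each direction. We say that these edges belong to $c$, and let $r(c)\in[0,\infty)^d$ list the moduli of their couplings. Every edge belongs to $2^d$ cells. As $d\ge2$, two cells with a common face have a common edge.

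\subsection{The spherical model with a condensate}

Let $\int\rmd k$ denote the normalized integral over $[-\pi,\pi]^d$. For $\bj\in[0,\infty)^d$ we set $\omega_\bj(k):=2\sum_ij_i\cos k_i$ and
\begin{equation}\label{eq:f}
 f(\bj):=\min_{\lambda\ge2\sum_ij_i}\Bigl\{\lambda-1-\int\rmd k\,\log(\lambda-\omega_\bj(k))\Bigr\}\,.
\end{equation}
This is twice the pressure of the spherical model with couplings $\bj$. The expression in braces is strictly convex in $\lambda$, with the derivative $1-\int\rmd k\,(\lambda-\omega_\bj)^{-1}$. Its minimizer thus satisfies $\lambda(\bj)\le1+2\sum_ij_i$. A scalar argument $j$ will stand for $(j,\ldots,j)$.

In the isotropic case we define
\[
 G_j(x):=\int\rmd k\,\frac{\rme^{{\rm i}k\cdot x}}{\lambda(j)-\omega_j(k)}\,,\qquad
 \Delta(j):=1-G_j(0)\,,\qquad Q_j(x):=G_j(x)+\Delta(j)\,.
\]
Here $G_j$ is the covariance of the \emph{normal fluid} and $\Delta(j)\ge0$ is the density of the \emph{condensate}. The latter can be positive only if $\lambda(j)=2dj$ and $d\ge3$. Let $q(j)\ge0$ be the value of $Q_j$ at a neighbour of the origin. The equation satisfied by the Green function $G_j$, together with $\Delta(j)(\lambda(j)-2dj)=0$, gives
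\begin{equation}\label{eq:lambdaq}
 \lambda(j)=1+2djq(j)\,.
\end{equation}

The limit $N\to\infty$ will be governed by
\[
 F_\beta(\bj):=f(\bj)+\sum_{i=1}^d\Bigl(2aj_i-\frac{j_i^2}{\beta}\Bigr)\,,\qquad
 p(\beta):=\max_{\bj}F_\beta(\bj)\,,
\]
and by the compact set $\cM(\beta):=\{j\ge0\mid F_\beta(j)=p(\beta)\}$. We say that $\cM(\beta)$ has the \emph{gap} $(j_-,j_+)$ if $j_-<j_+$ belong to $\cM(\beta)$ and no point between them does.

\begin{lemma}\label{th:var}
The function $f$ is Lipschitz continuous, and the following statements hold.
\begin{enumerate}
\item The maximum defining $p(\beta)$ is attained, and every maximizer has the form $(j,\ldots,j)$ with $j\le2\beta(1+a)$.
\item The ratio $dj^2/f(j)$ attains its minimum $\beta_*$ over $j>0$, and $\beta_*<1$. It has a smallest minimizer $j_*>0$. If $a=0$, then $\cM(\beta)=\{0\}$ for $\beta<\beta_*$, and $\cM(\beta_*)$ has the gap $(0,j_*)$.
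\item For each sufficiently small $a>0$ there is $\beta_0$ such that $\cM(\beta_0)$ has a gap, and one can take $\beta_0\to\beta_*$ as $a\to0$.
\end{enumerate}
\end{lemma}

\subsection{Main results}

The constants below may depend on $d$, on $a$ and on a compact range of $\beta$, but never on $N$ or $L$. We begin with the limit of the pressure.

\begin{theorem}\label{th:pressure}
For every compact interval $I\subset(0,\infty)$ there is $C$ such that
\[
 -\frac CN\le P_N(\beta)-p(\beta)\le\frac{C\log N}{N}\,,\qquad \beta\in I\,,\ N\ge2\,.
\]
In addition, $j=\beta(q(j)+a)$ for all $j\in\cM(\beta)$.
\end{theorem}

A limit of smooth functions may well have a corner, so this does not yet imply a transition. What is needed in addition is the following local estimate. Given $\beta_0$ and $\delta>0$, call a cell \emph{good} if there is $j\in\cM(\beta_0)$ with $\max_i|r_i(c)-j|\le\delta$. Otherwise call it \emph{bad}.

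\begin{proposition}\label{th:bad}
For all $\beta_0,\delta>0$ there are $b,\eta>0$ such that, if $N$ is large enough, $|\beta-\beta_0|\le\eta$ and $L\ge L_0(N)$, then every set $\cC$ of cells satisfies
\[
 \mu_{L,\beta}[\text{all cells of $\cC$ are bad}\,]\le\rme^{-bn|\cC|}\,.
\]
\end{proposition}

Our main result is that every gap of the limiting problem produces a transition at finite $N$.

\begin{theorem}\label{th:main}
Suppose that $\cM(\beta_0)$ has the gap $(j_-,j_+)$, and set $e_\pm:=dj_\pm^2/\beta_0^2$. Then there are $\beta_N=\beta_0+O(N^{-1}\log N)$ such that
\[
 \limsup_{N\to\infty}P_N'(\beta_N-)\le e_-<e_+\le\liminf_{N\to\infty}P_N'(\beta_N+)\,.
\]
There are also periodic states $\mu_N^\pm$ at $\beta_N$ in which the mean of $\sum_{y\sim0}\frac12|z_{0y}+a|^2$ equals $P_N'(\beta_N\pm)$.
\end{theorem}

Combining this with item 2 of Lemma \ref{th:var} yields the result announced in the Introduction.

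\begin{corollary}\label{th:cor}
For every $d\ge2$ there is $N_0$ such that the $\mathbb{RP}^{N-1}$ and $\mathbb{CP}^{N-1}$ models on $\Z^d$ have a first order transition whenever $N\ge N_0$. It occurs at a point $\beta_N=\beta_*+O(N^{-1}\log N)$, and
\[
 \lim_{N\to\infty}P_N'(\beta_N-)=0\,,\qquad \liminf_{N\to\infty}P_N'(\beta_N+)\ge dj_*^2/\beta_*^2>0\,.
\]
\end{corollary}

\section{Local correlations in the periodic states}\label{sec:local}

For $a=0$ the measure is invariant under the gauge transformations $\sigma_x\mapsto u_x\sigma_x$, where $u_x\in\F$ and $|u_x|=1$. Apart from this freedom, the scalar products of the spins converge to the covariance of the normal fluid plus the condensate.

\begin{theorem}\label{th:local}
Let $\mu_N$ be a periodic state at $\beta_N$, where $\beta_N\to\beta_0>0$. For every finite $D\subset\Z^d$,
\[
 \inf_{j\in\cM(\beta_0)}\ \inf_{u}\ \max_{x,y\in D}\bigl|z_{xy}-u_x\overline{u_y}\,Q_j(x-y)\bigr|\longrightarrow0
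\]
in $\mu_N$-probability as $N\to\infty$. If $a>0$, one may take $u\equiv1$. For the states $\mu_N^-$ and $\mu_N^+$ of Theorem \ref{th:main}, one may restrict to $j\le j_-$ and to $j\ge j_+$, respectively.
\end{theorem}

\begin{proof}
The left hand side is a bounded continuous function of finitely many spins. We may therefore replace $\mu_N$ by an approximating torus measure, with $L\ge L_0(N)$ and $L\to\infty$. Let $(Q,J)$ be any subsequential limit in law of $((z_{xy}),(J_{xy}))$. It is translation invariant, and $Q$ is a positive semidefinite kernel on $\Z^d$ with unit diagonal. By Proposition \ref{th:bad}, and since adjacent cells have a common edge, there is a random $j\in\cM(\beta_0)$ such that $|J_{xy}|=j$ on all edges. For $\mu_N^\pm$, the restrictions on $j$ are shown at the end of Sec.~\ref{sec:proof}. By \eqref{eq:Jgiven}, $J_{xy}=\beta_0(Q_{xy}+a)$ on the edges. It suffices to prove that $Q_{xy}=u_x\overline{u_y}Q_j(x-y)$ for some $u$, almost surely.

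Given the couplings and the other spins, $\sigma_x$ has a density proportional to $\rme^{n\,\re\ip{\sigma_x}{h}}$, where $h:=\sum_yJ_{xy}\sigma_y$. Write $\sigma_x=t\hat h+\sqrt{1-t^2}\,\xi$, with $\hat h$ a unit vector such that $h=|h|\hat h$. Then $\xi$ is uniform on the unit sphere of the real orthogonal complement of $\hat h$, so its scalar product with any given unit vector tends to zero in probability. The density of $t$ is proportional to $\rme^{n|h|t}(1-t^2)^{(n-3)/2}$. Uniformly for bounded $|h|$, it concentrates at the solution of $t=|h|(1-t^2)$. With $\lambda_x:=1+\re\ip{h}{\sigma_x}=1+|h|t$, it follows that $\lambda_xt-|h|\to0$. Hence $\ip{\lambda_x\sigma_x-h}{\sigma_y}\to0$ for $y\ne x$. For $y=x$ the real part of this product equals one and its imaginary part tends to zero. In the limit we obtain
\begin{equation}\label{eq:SD}
 \lambda_xQ_{xy}-(JQ)_{xy}=\delta_{xy}\,,\qquad
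 \lambda_x=1+\sum_{y\sim x}\Bigl(\frac{j^2}{\beta_0}-a\,\re J_{xy}\Bigr)\ge\lambda(j)\,.
\end{equation}
The inequality follows from \eqref{eq:lambdaq} and $j=\beta_0(q(j)+a)$. If $a>0$, it is an equality only when $J_{xy}=j$ for all $y\sim x$.

On the event $j=0$, \eqref{eq:SD} gives $Q_{xy}=\delta_{xy}=Q_0(x-y)$. Consider then the event $j>0$. Let $R$ be the diagonal matrix with entries $1/\lambda_x$, and set $T:=RJ$ and $U_{xy}:=J_{xy}/j$. The series $G^J:=\sum_{l\ge0}T^lR$ is a sum over walks, dominated term by term by the walk expansion of $G_j$. From $Q=R+TQ$ and $RT^*=TR$ we get
\[
 T^kQ(T^*)^k=Q-\sum_{l<2k}T^lR\,.
\]
Thus $K:=Q-G^J$ is positive semidefinite and bounded, and $TK=K$. Write $K_{xy}=\ip{m_x}{m_y}$ with vectors $m_x$ spanning a Hilbert space. Then $m_x=(2dj/\lambda_x)\tilde m_x$, where $\tilde m_x:=\frac1{2d}\sum_{y\sim x}U_{xy}m_y$, and
\[
 \frac1{2d}\sum_{y\sim x}|m_y|^2-|m_x|^2=\frac1{2d}\sum_{y\sim x}|U_{xy}m_y-\tilde m_x|^2+\bigl(|\tilde m_x|^2-|m_x|^2\bigr)\,.
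\]
The left hand side has mean zero by translation invariance. Both terms on the right are nonnegative, since $\lambda_x\ge\lambda(j)\ge2dj$. Therefore $m_x=\tilde m_x=U_{xy}m_y$ on every edge.

If $K\ne0$, all $m_x$ are nonzero. Then $\lambda_x=2dj=\lambda(j)$ for all $x$, and the product of $U$ along every closed walk equals one. If $K=0$, then $1=G^J_{xx}\le G_j(0)\le1$. Every closed walk must then have the same weight in the two expansions, which again gives $\lambda_x=\lambda(j)$ and trivial products. In both cases $U_{xy}=u_x\overline{u_y}$ on the edges for some $u$, with $u\equiv1$ if $a>0$. Consequently $G^J_{xy}=u_x\overline{u_y}G_j(x-y)$ and $K_{xy}=u_x\overline{u_y}|m_0|^2$. Finally, $Q_{00}=1$ implies $|m_0|^2=\Delta(j)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The square lattice}

Let $d=2$ and $a=0$. Then there is no condensate, and $Q_j$ is a massive Green function for every $j$. In the state $\mu_N^-$ distinct spins become orthogonal as $N\to\infty$. In $\mu_N^+$ their overlaps are described by $Q_j$ with $j\ge j_*$. Both states inherit the global symmetries of \eqref{eq:mu}, so the transition is of liquid--gas type. For orientation, a numerical evaluation gives $\beta_*\approx0.956$. We have not proved that $j_*$ is the only minimizer in this case, and the results above do not require it.

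\subsection{Three and more dimensions}

For $d\ge3$ and $a=0$ the transition can be located explicitly. Let $\pi_{k}$ denote the probability that the simple random walk on $\Z^d$ is at the origin after $2k$ steps, and set
\[
 g_d:=\sum_{k\ge0}\pi_k\,,\qquad \kappa_d:=\sum_{k\ge1}\frac{\pi_k}{2k}\,,\qquad \rho_d:=\kappa_d-\frac1{4d}=\sum_{k\ge2}\frac{\pi_k}{2k}\,.
\]
Since $\pi_k$ is the $2k$-th moment of the average of $d$ independent cosines, Jensen's inequality shows that these numbers decrease with $d$. We use two known constants: $g_3=1.516\ldots$ \cite{Wat}, and $\log6-\kappa_3=1.67338\ldots$, the entropy of spanning trees on $\Z^3$ \cite{FL}. Hence $g_d<2$, $\kappa_d<0.119$ and $\rho_d<0.036$.

\begin{proposition}\label{th:d3}
Let $d\ge3$, and let $s_*$ be the unique solution of $s-2\log s=1-2\kappa_d$ with $s>2$. Then $j_*=s_*/(2d)$ is the only minimizer of $dj^2/f(j)$, and
\[
 \beta_*=\frac{s_*^2}{2d(s_*-1)}\,,\qquad q(j_*)=1-\frac1{s_*}\,,\qquad \Delta(j_*)=1-\frac{g_d}{s_*}>0\,.
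\]
\end{proposition}

\begin{proof}
Put $s:=2dj$ and $\psi(s):=f(j)/(dj^2)$. Expanding the logarithm in \eqref{eq:f} gives
\begin{equation}\label{eq:fseries}
 f(j)=\min_{\lambda\ge s}\Bigl\{\lambda-1-\log\lambda+\sum_{k\ge1}\frac{\pi_k}{2k}\Bigl(\frac s\lambda\Bigr)^{2k}\Bigr\}\,.
\end{equation}
The choice $\lambda=s$ yields $\psi(s)\le\tilde\psi(s):=4ds^{-2}(s-1-\log s+\kappa_d)$, with equality for $s\ge g_d$. The derivative of $\tilde\psi$ has the sign of $1-2\kappa_d-(s-2\log s)$. Thus $\tilde\psi$ first decreases, then increases on an interval containing $2$, and decreases after $s_*$. In particular,
\[
 \psi(s_*)=\tilde\psi(s_*)\ge\tilde\psi(3)\ge0.4\,d+\tfrac19\,.
\]

Let $s_0:=d-\sqrt{d^2-2d}$, which lies in $(1,3-\sqrt3\,]$. For $s\le s_0$ we may choose $\lambda=1+\vep$ with $\vep:=s^2/(2d)<\frac13$, and at $s=s_0$ this is the choice $\lambda=s$. Then \eqref{eq:fseries} implies
\[
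 \psi(s)\le\vep+\frac1{(1+\vep)^2}+8d^2\rho_d\frac{\vep}{(1+\vep)^4}\le1+\frac{4d\rho_d}{s_0^2}\,,
\]
because $\vep(1+\vep)^{-4}$ increases on $[0,\frac13]$. The same bound holds for $\tilde\psi(s_0)$. It is below $1.27$ for $d=3$ and below $1+0.144\,d$ for $d\ge4$, so in both cases it is smaller than $0.4\,d+\frac19$. Hence $s_*$ is the only maximizer of $\psi$. As $s_*>g_d$, we have $\lambda(j_*)=s_*$ and $G_{j_*}(0)=g_d/s_*$. The remaining formulae follow from \eqref{eq:lambdaq} and $j_*=\beta_*q(j_*)$.
\end{proof}

By Theorem \ref{th:local}, the mean of $|z_{xy}|^2$ under $\mu_N^+$ now converges to $(G_{j_*}(x-y)+\Delta(j_*))^2$, and the jump of $P_N'$ converges to $dq(j_*)^2$. In the limit $N\to\infty$ the condensate therefore appears with a positive density. For $d=3$ one finds $\beta_*\approx0.735$ and $\Delta(j_*)\approx0.47$.

\subsection{Mixed isovector and isotensor interactions}

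If $\F=\R$ and $a>0$, then \eqref{eq:mu} is the $O(N)$ ferromagnet with an added biquadratic term, studied at $N=\infty$ in \cite{MR,SS}. It has no gauge symmetry. Item 3 of Lemma \ref{th:var} and Theorem \ref{th:main} show that, for each small $a>0$, it has a first order transition for all large $N$. This includes $d=2$, with an interaction which is a polynomial of degree two in $\sigma_x\cdot\sigma_y$.

\section{Proof of the main results}\label{sec:proof}

We first bound the partition functions from both sides, by a radial change of variables at each site. The chessboard estimate then gives Theorem \ref{th:pressure} and Proposition \ref{th:bad}, and a Peierls argument gives Theorem \ref{th:main}.

Fix a compact interval $I\subset(0,\infty)$ and an integer $R_0\ge2(1+a)\max I+1$. We work with the finite grid $\Gamma:=\{1/n,2/n,\ldots,R_0\}$.

\begin{lemma}\label{th:lower}
For every $j\in[0,R_0]$, all $\beta\in I$ and all $L\ge L_0(N,j)$,
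\[
 \frac2{nV}\log Z\ge F_\beta(j)+d\beta\Bigl(q(j)+a-\frac j\beta\Bigr)^2-\frac Cn\,.
\]
\end{lemma}

\begin{proof}
For $\vep>0$, let $G$ be the translation invariant matrix on $\Lambda$ whose symbol is $(\lambda(j)+\vep-\omega_j(k))^{-1}$. If $L$ is large, then $\Delta:=1-G_{00}>0$. Define the factorized field
\[
 \phi_x:=\phi_x^++\sqrt\Delta\,v\in\R^n\,,
\]
where $v$ is a fixed unit vector and the $n$ components of the normal fluid $\phi^+$ are independent centred Gaussian fields with covariance $G/n$. We couple $\phi$ to a spin configuration by setting $\sigma_x:=\phi_x/|\phi_x|$, and use the law of $\sigma$ as a trial measure.

Let $\gamma$ be the Gaussian measure under which all $nV$ coordinates are independent, centred, and have variance $1/n$. The change of variables maps $\gamma$ to $\prod_x\rmd\sigma_x$, and relative entropy cannot increase under a map. The entropy of the trial measure relative to $\prod_x\rmd\sigma_x$ is therefore at most that of $\phi$ relative to $\gamma$, which is
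\[
 \frac n2\bigl({\rm tr}\,G+V\Delta-V-\log\det G\bigr)=-\frac n2\log\det G\,.
\]

We next estimate the effect of the coupling on one edge $\{x,y\}$. The vector $S:=(|\phi_x|^2,|\phi_y|^2,\phi_x\cdot\phi_y)$ has the mean $(1,1,q_L)$, where $q_L:=G_{xy}+\Delta\in[0,1]$. Since the components are independent and $G_{00},\Delta\le1$, we have $\E|S-\E S|^2\le C/n$. The function $\re z_{xy}=S_3/\sqrt{S_1S_2}$ is smooth near $\E S$ and bounded by one on the range of $S$. It thus differs from its linearization at $\E S$ by at most $C|S-\E S|^2$ on the whole range. Hence $|\E\,\re z_{xy}-q_L|\le C/n$ and $\E|z_{xy}+a|^2\ge(q_L+a)^2-C/n$. By translation invariance and the Gibbs variational principle,
\[
 \frac2{nV}\log Z\ge d\beta(q_L+a)^2+\frac1V\log\det G-\frac Cn\,.
\]
If $L\to\infty$ and then $\vep\to0$, we have $q_L\to q(j)$. By \eqref{eq:lambdaq}, also $V^{-1}\log\det G\to f(j)-2djq(j)$. Choosing $\vep$ small and $L$ large makes both errors smaller than $1/n$, and completing the square gives the claim.
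\end{proof}

Since $f$ is Lipschitz continuous, some point of $\Gamma$ maximizes $F_\beta$ up to $C/n$. Thus there is $L_0(N)$ such that
\begin{equation}\label{eq:Zlower}
 \frac1V\log Z\ge\frac n2p(\beta)-C\,,\qquad\beta\in I\,,\ L\ge L_0(N)\,.
\end{equation}

\begin{lemma}\label{th:upper}
Let $\bj\in\Gamma^d$ and $L\ge L_0(N)$. If $|J_{xy}|\le j_i$ for all $i$ and all edges in direction $i$, then
\[
 \frac1V\log Z(J)\le\frac n2f(\bj)+C\log n\,.
\]
\end{lemma}

\begin{proof}
Set $\lambda:=\lambda(\bj)+1/n$, which is bounded by a constant. The Hermitian matrix $A:=\lambda-J$ on $\Lambda$ is positive definite. For $\phi\in(\F^N)^\Lambda$ write $(\phi,A\phi):=\sum_{x,y}A_{xy}\ip{\phi_y}{\phi_x}$. In both the real and the complex case,
\[
 \int\rmd\phi\;\rme^{-\frac n2(\phi,A\phi)}=(2\pi/n)^{nV/2}(\det A)^{-n/2}\,.
\]
We restrict this integral to $\phi_x=s_x\sigma_x$ with $|\sigma_x|=1$ and $1\le s_x\le1+1/n$. There $|(\phi,A\phi)-(\sigma,A\sigma)|\le6\lambda V/n$. By Stirling's formula, each of the $V$ shells has a volume of at least $C^{-1}n^{-1/2}(2\pi\rme/n)^{n/2}$. Since the integral of $\rme^{-\frac n2(\sigma,A\sigma)}$ over $\prod_x\rmd\sigma_x$ equals $\rme^{-n\lambda V/2}Z(J)$, we obtain
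\[
 \frac1V\log Z(J)\le\frac n2\Bigl(\lambda-1-\frac1V\log\det A\Bigr)+C\log n\,.
\]
In the expansion
\[
 -\log\det A=-V\log\lambda+\sum_{l\ge1}\frac{{\rm tr}\,J^l}{l\lambda^l}\,,
\]
no term decreases if each coupling is replaced by the corresponding $j_i$. This is the usual diamagnetic inequality. After the replacement, $V^{-1}\log\det A$ is a Riemann sum of $\int\rmd k\,\log(\lambda-\omega_\bj)$. It is within $1/n$ of the integral for large $L$, simultaneously for the finitely many $\bj\in\Gamma^d$. Finally, the derivative of the expression in braces in \eqref{eq:f} is at most one, so the shift of $\lambda$ by $1/n$ costs at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pressure} and Proposition \ref{th:bad}]
For a Borel set $B\subset[0,\infty)^d$, define
\[
 \zeta(B):=\mu_{L,\beta}[\,r(c)\in B\text{ for all cells }c\,]^{1/(2^dV)}\,.
\]
Lemma \ref{th:chess} in the Appendix states that, for finitely many sets $B_\alpha$ and any set $\cC$ of cells,
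\begin{equation}\label{eq:chess}
 \mu_{L,\beta}\Bigl[\,r(c)\in\bigcup_\alpha B_\alpha\text{ for all }c\in\cC\Bigr]\le\Bigl(\sum_\alpha\zeta(B_\alpha)\Bigr)^{|\cC|}\,.
\end{equation}
We cover $[0,\infty)^d$ by the boxes $B_\bj:=\prod_i[j_i-1/n,j_i]$, $\bj\in\Gamma^d$, and by the $d$ sets $B^i:=\{r_i>R_0\}$.

By \eqref{eq:Jgiven}, given the spins, the events $|J_{xy}|>R_0$ are independent and have probabilities at most $\rme^{-n/(2\beta)}$. Hence
\begin{equation}\label{eq:tail}
 \zeta(B^i)\le\rme^{-n/(2^{d+1}\beta)}\,.
\end{equation}
If $r(c)\in B_\bj$ for all cells, then every edge in direction $i$ has $j_i-1/n\le|J_{xy}|\le j_i$. On this set Lemma \ref{th:upper} bounds $Z(J)$. The remaining factor in \eqref{eq:HS}, which is the Gaussian density times $\rme^{na\,\re J}$, contributes at most $Cn\exp(naj_i-nj_i^2/(2\beta))$ per edge after integration. Therefore,
\begin{equation}\label{eq:box}
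 2^d\log\zeta(B_\bj)\le\frac n2F_\beta(\bj)-\frac1V\log Z+C\log n\,.
\end{equation}

Applying \eqref{eq:chess} to one cell and the whole cover shows that the values of $\zeta$ sum to at least one. For large $n$ the sets $B^i$ contribute less than $\frac12$, so some box has $\zeta(B_\bj)\ge\frac12(R_0n)^{-d}$. Then \eqref{eq:box} gives $P_N(\beta)\le p(\beta)+Cn^{-1}\log n$. Small values of $N$ are covered by enlarging $C$, and the lower bound is \eqref{eq:Zlower}. If $j\in\cM(\beta)$, letting first $L$ and then $N$ tend to infinity in Lemma \ref{th:lower} shows that the square there vanishes. This proves Theorem \ref{th:pressure}.

For the Proposition, take $I=[\beta_0/2,2\beta_0]$. Consider those $\bj\in[0,R_0]^d$ whose distance from $\{(j,\ldots,j)\mid j\in\cM(\beta_0)\}$ is at least $\delta/2$ in the maximum norm. By item 1 of Lemma \ref{th:var} and compactness, there are $b',\eta>0$ such that $F_\beta(\bj)\le p(\beta)-b'$ for all such $\bj$ and all $|\beta-\beta_0|\le\eta$. If $n\ge2/\delta$, the corresponding boxes and the sets $B^i$ cover all bad values of $r(c)$. By \eqref{eq:Zlower} and \eqref{eq:box}, each of these boxes has $2^d\log\zeta(B_\bj)\le-b'n/2+C\log n$. There are at most $(R_0n)^d$ of them, so \eqref{eq:chess} and \eqref{eq:tail} prove the claim.
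\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\bar e:=(e_-+e_+)/2$ and fix $0<\vep<(e_+-e_-)/4$. Below, $o(1)$ denotes a quantity which vanishes as $N\to\infty$, uniformly in $L\ge L_0(N)$, in $|\beta-\beta_0|\le\eta$, and in the cells involved.

\emph{(Step 1: distant cells are in the same phase.)}
Take $\delta<(j_+-j_-)/2$. Call a good cell \emph{low} if it is good with some $j\le j_-$, and \emph{high} if it is good with some $j\ge j_+$. Every good cell is of exactly one type. Good cells with a common face are of the same type, since they have a common edge. We claim that any two cells $c,c'$ satisfy
\begin{equation}\label{eq:peierls}
 \mu_{L,\beta}[\,c\text{ and }c'\text{ are both low or both high}\,]\ge1-C\rme^{-bn}\,.
\end{equation}
By using $d-1$ intermediate cells, we may assume that $c$ and $c'$ lie in one row, at a distance of at most $L$ cells. In a two-dimensional layer of cells containing the row, consider the planar square of $2L\times2L$ cells centred at the midpoint of the segment from $c$ to $c'$.

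Suppose that $c$ and $c'$ are not joined by good cells within the square. By planar duality there is then a path of bad cells, with diagonal steps allowed, which meets the segment and either contains $c$ or $c'$, surrounds one of them, or reaches the boundary of the square. If it meets the segment at distance $k$ from $\{c,c'\}$, then a self-avoiding bad path of $\max(1,k-1)$ cells starts there. Proposition \ref{th:bad} bounds the total probability by $2\sum_{k\ge0}(8\rme^{-bn})^{\max(1,k-1)}$, which proves \eqref{eq:peierls}.

\emph{(Step 2: forbidden energies.)}
Let $Y_c$ be the sum of $|z_{xy}+a|^2$ over the $d$ edges of $c$. These variables are bounded, and their average over all cells is $Y$. By \eqref{eq:Jgiven}, the difference $|J_{xy}|-\beta|z_{xy}+a|$ is $O(n^{-1/2})$ in mean square. Choose $\delta$ and $\eta$ small enough, depending on $\vep$. Then, outside an event of probability $o(1)$, a low cell has $Y_c\le e_-+\vep$ and a high cell has $Y_c\ge e_+-\vep$. We combine this with \eqref{eq:peierls} and average over $c'$. By convexity of the positive part,
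\begin{equation}\label{eq:sides}
 \E\bigl[\one_{\{c\text{ low}\}}(Y-e_--\vep)_+\bigr]=o(1)\,,\qquad
 \E\bigl[\one_{\{c\text{ high}\}}(e_+-\vep-Y)_+\bigr]=o(1)\,.
\end{equation}
If $P_N$ is differentiable at $\beta$, then $Y\to P'_N(\beta)$ in probability as $L\to\infty$. Since $c$ is low or high with probability $1-o(1)$, we conclude that for all large $N$
\begin{equation}\label{eq:forbidden}
 P_N'(\beta)\notin[e_-+2\vep,\,e_+-2\vep]
\end{equation}
at every such point with $|\beta-\beta_0|\le\eta$.

\emph{(Step 3: the transition point.)}
We have $p(\beta_0+t)\ge F_{\beta_0+t}(j_\pm)=p(\beta_0)+e_\pm t+O(t^2)$. Set $t:=C'N^{-1}\log N$, with a large constant $C'$. Theorem \ref{th:pressure} then shows that, for large $N$,
\[
 \frac{P_N(\beta_0)-P_N(\beta_0-t)}{t}<\bar e<\frac{P_N(\beta_0+t)-P_N(\beta_0)}{t}\,.
\]
By convexity there is $\beta_N\in[\beta_0-t,\beta_0+t]$, not depending on $\vep$, with $P_N'(\beta_N-)\le\bar e\le P_N'(\beta_N+)$. Approaching $\beta_N$ from both sides along points of differentiability, we deduce from \eqref{eq:forbidden} that
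\[
 P_N'(\beta_N-)\le e_-+2\vep\,,\qquad P_N'(\beta_N+)\ge e_+-2\vep\,.
\]
As $\vep$ was arbitrary, the bounds in the Theorem follow.

Along the same two sequences of points, choose $L_k\to\infty$ so fast that $Y\to P_N'(\beta_N\pm)$ in probability. Let $\mu_N^\pm$ be weak limit points of these measures. By translation invariance they have the stated mean energies. Moreover, \eqref{eq:sides} shows that a given cell is low with probability $1-o(1)$ along the sequence defining $\mu_N^-$, and high with probability $1-o(1)$ along the one defining $\mu_N^+$. This is the property used in Theorem \ref{th:local}.
\end{proof}

\section{Proof of the existence of the gap, Lemma \ref{th:var}}\label{sec:variational}

\emph{(Step 1: continuity.)}
The walk expansion of the logarithm in \eqref{eq:f} shows that $f$ is nondecreasing in each $j_i$. If $j_i$ is increased by $t$ and $\lambda$ by $2t$, then $\lambda-\omega_\bj$ does not decrease, so $f$ grows by at most $2t$. Thus $f$ is Lipschitz continuous. Since $f(0)=0$, we also have $0\le f(\bj)\le2\sum_ij_i$, and the maximum of $F_\beta$ is attained.

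\emph{(Step 2: isotropy.)}
Suppose that the components of $\bj$ are not all equal, and let $j:=(d^{-1}\sum_ij_i^2)^{1/2}$. Then $\sum_ij_i\le dj$, so $\lambda:=\lambda(j)$ is admissible in the definition of $f(\bj)$. Using $-\log y=\int_0^\infty(\rme^{-ty}-\rme^{-t})\,\rmd t/t$, we find
\[
 f(j)-f(\bj)\ge\int_0^\infty\frac{\rmd t}{t}\,\rme^{-\lambda t}\Bigl[I_0(2jt)^d-\prod_{i=1}^dI_0(2j_it)\Bigr]\,,
\]
where $I_0$ is the modified Bessel function. It has the product representation $I_0(t)=\prod_{l\ge1}(1+t^2/t_l^2)$, where $t_l$ are the positive zeros of the Bessel function of order zero. Hence $u\mapsto\log I_0(\sqrt u)$ is strictly concave, and the integrand is strictly positive. As $a\ge0$, it follows that $F_\beta(\bj)<F_\beta(j)$. An isotropic maximizer satisfies $0\le F_\beta(j)\le2d(1+a)j-dj^2/\beta$, which completes the proof of item 1.

\emph{(Step 3: the gap for $a=0$.)}
On $\Z^d$ there are $w_2=2d$ closed walks of length two from the origin, and $w_4=12d^2-6d$ of length four. For small $j$, the equation $G_j(0)=1$ gives $\lambda(j)=1+w_2j^2+O(j^4)$. Inserting this into \eqref{eq:f},
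\[
 f(j)=\frac{w_2}{2}j^2+\frac{w_4-2w_2^2}{4}j^4+O(j^6)=dj^2\Bigl(1+\bigl(d-\tfrac32\bigr)j^2+O(j^4)\Bigr)\,.
\]
The continuous function $\psi(j):=f(j)/(dj^2)$ thus tends to one as $j\to0$ and, because $d\ge2$, exceeds one for small $j>0$. It tends to zero as $j\to\infty$. Its maximum $1/\beta_*$ is therefore larger than one and is attained on a compact subset of $(0,\infty)$. For $a=0$ we have $F_\beta(j)=dj^2(\psi(j)-1/\beta)$, and item 2 follows.

\emph{(Step 4: small $a>0$.)}
The set of triples $(j,\beta,a)$ with $j\in\cM(\beta)$ is closed, and the maximizers are locally bounded. Hence $j_*/2$ is not a maximizer for any $(\beta,a)$ close to $(\beta_*,0)$. Fix a small $t>0$. For $a=0$, the only maximizer at $\beta_*-t$ is zero. All maximizers at $\beta_*+t$ are at least $j_*$, because $F_{\beta_*+t}(j)-F_{\beta_*}(j)$ is strictly increasing in $j$. For small $a>0$, it follows that all maximizers lie below $j_*/2$ at $\beta_*-t$, and above $j_*/2$ at $\beta_*+t$.

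Consider the set of $\beta\in[\beta_*-t,\beta_*+t]$ having a maximizer below $j_*/2$, and the set of those having one above $j_*/2$. These sets are closed and nonempty, and they cover the interval. They must have a common point $\beta_0$, and then $\cM(\beta_0)$ has a gap containing $j_*/2$. Since $t$ can be arbitrarily small, this proves item 3. \qed

\appendix
\section{The chessboard estimate for the cells}\label{sec:chess}

The following argument is the standard one \cite{FILS}. We include it because the measure is not invariant under the translation by one cell.

\begin{lemma}\label{th:chess}
The inequality \eqref{eq:chess} holds for any Borel sets $B_1,\ldots,B_m\subset[0,\infty)^d$.
\end{lemma}

\begin{proof}
Write $J_{xy}=ru$ with $r=|J_{xy}|$, and integrate over the uniform measure of $u\in\F$, $|u|=1$. The joint law of the spins and the moduli is then a product of a priori measures, multiplied for each edge by
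\[
 k_r(\sigma_x,\sigma_y):=\int\rmd u\;\rme^{nr\,\re(\bar uw)}=\sum_{l,l'\ge0}\frac{(nr/2)^{l+l'}}{l!\,l'!}\,w^l\,\bar w^{l'}\int\rmd u\;\bar u^lu^{l'}\,,
\]
where $w=\ip{\sigma_x}{\sigma_y}+a$. The last integrals are all zero or one. Both $w$ and $\bar w$ are positive semidefinite kernels, and so are their products. Thus $k_r$ is positive semidefinite. It is also real and symmetric.

Let $\theta$ be the reflection in a pair of opposite coordinate hyperplanes, at integer or at half-integer positions. Let $H$ be a bounded real function of the moduli of the edges whose midpoints lie in one of the two closed halves of the torus. We claim that $\E[H\,\theta H]\ge0$. For integer planes, the two halves are independent and identically distributed given the variables in the planes. For half-integer planes, we fix the moduli of the edges which are cut by the planes. The two halves then interact only through the product of the kernels $k_r$ of these edges, which is positive semidefinite. This proves the claim. The measure is invariant under $\theta$, so the Cauchy--Schwarz inequality holds for the form $\E[H\,\theta H']$. Note also that $\theta$ maps the vector $r(c)$ to $r(\theta c)$.

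Set $B_0:=[0,\infty)^d$ and choose numbers $\zeta_\alpha>\zeta(B_\alpha)$, $0\le\alpha\le m$. For a labelling $\alpha(c)\in\{0,\ldots,m\}$ of the cells, define
\[
 \Theta(\alpha):=\mu_{L,\beta}[\,r(c)\in B_{\alpha(c)}\text{ for all }c\,]\prod_c\zeta_{\alpha(c)}^{-1}\,.
\]
Then $\Theta(\alpha)^2\le\Theta(\alpha^+)\Theta(\alpha^-)$, where $\alpha^\pm$ are obtained by keeping the labels in one half and reflecting them to the other. If $\alpha$ maximizes $\Theta$, then so do $\alpha^\pm$. Starting from one cell, such reflections double a box of constant labels in any chosen direction. As $2L$ is a power of two, some constant labelling is a maximizer. Its value is less than one, so $\Theta<1$ for all labellings. We let $\zeta_\alpha\to\zeta(B_\alpha)$, note that $\zeta(B_0)=1$, and sum over the labellings which are nonzero exactly on $\cC$. This gives \eqref{eq:chess}.
\end{proof}

\end{document}
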